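\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\kappa^\kappa}
\newcommand{\klk}{\kappa^{<\kappa}}
\newcommand{\dk}{2^\kappa}
\newcommand{\dlk}{2^{<\kappa}}
\newcommand{\kuk}{\kappa_{\uparrow}^{\kappa}}
\newcommand{\kulk}{\kappa_{\uparrow}^{<\kappa}}
\newcommand{\cc}{{}^\frown}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\thru}{{\uparrow}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\DD}{\boldsymbol{\Delta}^1_1}
\newcommand{\SG}{\boldsymbol{\Sigma}^1_1}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Succ}{\mathrm{Succ}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
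\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}

\begin{frontmatter}
\title{The Diagram of Regularity Properties on the Generalized Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all implications between Mathias, Laver, Cohen, Miller, Silver and Sacks measurability for $\DD$ subsets of $\kk$, where $\kappa=\klk$ is uncountable. One implication, from Cohen to Silver, requires $\kappa$ to be inaccessible or $\Diamond_\kappa$ to hold. The six properties form a chain, which has four levels if $\kappa$ is inaccessible and five otherwise.
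\end{abstract}
\end{frontmatter}

\section{Introduction}

Descriptive set theory on $\kk$, for an uncountable cardinal $\kappa=\klk$, departs from the classical theory already at the first projective level. Friedman, Khomskii and Kulikov \cite{FKK} examined this for the regularity properties attached to the $\kappa$-versions of Cohen ($\IC$), Sacks ($\IS$), Silver ($\IV$), Miller ($\IM$), Laver ($\IL$) and Mathias ($\IR$) forcing, considering $\IV$ only for inaccessible $\kappa$. They showed that each property holds for Borel sets, fails for some $\SG$ set, and is undecided by ZFC for $\DD$ sets. Write $\DD(\IP)$ for the assertion that every $\DD$ set is $\IP$-measurable. Their comparison of these assertions reads as follows.

\begin{Thm}[Friedman--Khomskii--Kulikov \cite{FKK}]\label{old}
Each of $\DD(\IR)$, $\DD(\IL)$, $\DD(\IC)$ implies $\DD(\IM)$, which implies $\DD(\IS)$. If $\kappa$ is inaccessible, then $\DD(\IC)\Rightarrow\DD(\IV)\Rightarrow\DD(\IS)$, and it is consistent that $\DD(\IV)$ holds while $\DD(\IM)$ fails.
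\end{Thm}

They asked for the complete diagram of implications, and in particular whether $\DD(\IR)$ implies $\DD(\IL)$. Some arrows have been added since. Laguzzi \cite{Lag} derived the Baire property from Mathias measurability and, for $\kappa=\omega_1$, from Laver measurability. Holy, Koelbing, Schlicht and Wohofsky \cite{HKSW} proved $\DD(\IC)\Rightarrow\DD(\IV)$ from $\Diamond_\kappa$. It is also known that $\IM$ and $\IL$ add Cohen $\kappa$-reals \cite{BBFM,KKLW}. To our knowledge, the non-implication in Theorem \ref{old} has remained the only one known, and none was known for successor cardinals.

The following two theorems complete the diagram. Throughout, ``inaccessible'' means strongly inaccessible.

\begin{Thm}\label{mainA}
For every uncountable $\kappa=\klk$,
$$\DD(\IR)\Rightarrow\DD(\IL)\Rightarrow\DD(\IC)\Leftrightarrow\DD(\IM)\overset{*}{\Rightarrow}\DD(\IV)\Rightarrow\DD(\IS),$$
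where the starred arrow assumes that $\kappa$ is inaccessible or $\Diamond_\kappa$ holds. If $\kappa$ is inaccessible, then also $\DD(\IL)\Rightarrow\DD(\IR)$.
\end{Thm}

\begin{Thm}\label{mainB}
Let $\kappa=\klk$ be uncountable, with $2^\kappa=\kappa^+$. Let $(\IP,\IP')$ be one of $(\IV,\IS)$, $(\IC,\IV)$, $(\IL,\IC)$ or, if $\kappa$ is not inaccessible, $(\IR,\IL)$. Then some $\kappa^+$-c.c.\ forcing with a ${<}\kappa$-closed dense subset forces
$$\Diamond_\kappa+\DD(\IP')+\neg\DD(\IP).$$
\end{Thm}

Thus no arrow can be reversed beyond what Theorem \ref{mainA} states. In particular, the Mathias and Laver properties are provably equivalent exactly when $\kappa$ is inaccessible. The hypothesis on the starred arrow holds wherever \cite{FKK} defines $\IV$, and by \cite{She} it holds for all successor cardinals $\kappa=\klk>\omega_1$. We do not know whether it can be dropped in the remaining cases.

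We also answer two further questions from \cite{FKK}. For every $\kappa$ and every $r\in\kk$, $\DD(\IL)$ yields a dominating $\kappa$-real over $L[r]$, and $\DD(\IM)$ yields an unbounded one.

\bigskip
Section \ref{s2} collects definitions and known facts. Section \ref{s3} proves Theorem \ref{mainA} and the results about $L[r]$. Section \ref{s4} proves the four cases of Theorem \ref{mainB} by a single construction, and Section \ref{s5} lists what remains open.

\section{Generalized Baire spaces and tree forcings}\label{s2}

Nothing in this section is new. We assume throughout that $\kappa$ is uncountable and $\klk=\kappa$.

\begin{Notation}
A \emph{real} is an element of $\kk$. The strictly increasing reals form the space $\kuk$, and $\kulk$ is the tree of their proper initial segments. For $t\in\klk$, $|t|$ is the length of $t$, and $\tp(t)$ is the least ordinal above all values of $t$. For a tree $T$ we put $\Succ_T(t):=\{\gamma\mid t\cc\gamma\in T\}$, and $T\thru t$ is the tree of nodes of $T$ comparable with $t$. ``Almost all'' means all but fewer than $\kappa$ many, and $y$ \emph{dominates} $f$ if $f(\delta)\le y(\delta)$ for almost all $\delta$. We fix a bijection $a\mapsto\code{a}$ from $H_\kappa$ onto $\kappa\setminus\{0\}$.
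\end{Notation}

The $\SG$ sets are the projections $\pr(U)$ of the sets $[U]$, for trees $U$ on $\kappa\times\kappa$. Equivalently, they are the sets of reals that are $\Sigma_1$-definable over $H_{\kappa^+}$ with parameters. The class $\DD$ is closed under preimages by Borel functions.

\subsection{The six forcings}

All conditions are ${<}\kappa$-closed trees without terminal nodes, ordered by inclusion.

\begin{Def}[\cite{FKK}]\
\begin{enumerate}
\item $\IC$ consists of the trees $\dlk\thru s$, which we identify with their stems.
\item $\IS$ consists of the trees $T\subseteq\dlk$ in which every node extends to a splitting node and limits of splitting nodes are splitting.
\item $\IV$ consists of the $T\in\IS$ for which $\Succ_T(t)$ depends only on $|t|$.
\item $\IM$ is defined like $\IS$, for trees $T\subseteq\kulk$, with ``splitting'' replaced by ``club-splitting'', that is, $\Succ_T(t)$ is a club. The further coherence requirement on these clubs made in \cite{FKK} will play no role.
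\item $\IL$ consists of the trees $T\subseteq\kulk$ in which every node extending the stem is club-splitting.
\item $\IR$ consists of the pairs $(s,C)$ with $s\in\kulk$ and $C\subseteq\kappa\setminus\tp(s)$ a club. The pair stands for the tree with stem $s$ whose later values are taken freely from $C$.
\end{enumerate}
\end{Def}

\begin{Def}[\cite{FKK}]
A set $X$ is \emph{$\IP$-null} if every $T\in\IP$ has an extension $S$ with $[S]\cap X=\varnothing$. It is \emph{$\IP$-meager} if it is a union of $\kappa$ many $\IP$-null sets. A set $A$ is \emph{comeager in $T$} if $[T]\setminus A$ is $\IP$-meager. It is \emph{$\IP$-measurable} if every $T\in\IP$ has an extension in which $A$ or its complement is comeager.
\end{Def}

\begin{Remark}\label{homog}
Let $\IP$ be one of $\IC,\IS,\IV,\IL,\IR$. For $T\in\IP$ there is a canonical homeomorphism of the whole space onto $[T]$, which identifies $\IP$ with the set of conditions below $T$. To prove $\DD(\IP)$ it therefore suffices to find, for each $\DD$ set $A$, \emph{one} condition in which $A$ or its complement is comeager.
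\end{Remark}

The forcings $\IQ\in\{\IC,\IL,\IR\}$ have the $\kappa^+$-c.c., and two of their conditions are compatible as soon as they share a branch. The intersection of a decreasing sequence of fewer than $\kappa$ conditions is a condition, whose stem is the union of the stems.

Let $M\prec H_\theta$ have size $\kappa$ and be closed under ${<}\kappa$-sequences. A real $z$ is \emph{$\IQ$-generic over $M$} if it is a branch of some member of each maximal antichain in $M$. The remaining reals form a $\IQ$-meager set. For generic $z$ we write $M[z]$ for the set of values $\dot u^z$ of $\IQ$-names $\dot u\in M$ for reals. Such names can be taken in $H_{\kappa^+}$.

\subsection{Known results}

Besides the implication $\DD(\IC)\Rightarrow\DD(\IM)$ from Theorem \ref{old}, we shall use the following.

\begin{Fact}[{\cite[Sections 3.2 and 4.1]{FKK}}]\label{f1}
Every $\IM$-meager set is $\IM$-null. If $\DD(\IC)$ holds, then for every real $r$ there is a Cohen $\kappa$-real over $L[r]$.
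\end{Fact}

\begin{Fact}[{\cite[Section 7 and Theorem 10.3]{HKSW}}]\label{f2}
Suppose that $\kappa$ is inaccessible or $\Diamond_\kappa$ holds. Then every $\IV$-meager set is $\IV$-null, and $\DD(\IC)\Rightarrow\DD(\IV)$.
\end{Fact}

\section{Implications}\label{s3}

\subsection{A game}

Let $\IQ\in\{\IC,\IL,\IR\}$ and $q\in\IQ$. In the game $\mathcal G(q,A)$, two players build a decreasing sequence of conditions below $q$, in $\kappa$ rounds. Player I moves first in every round, \emph{including the limit rounds}. Player II wins if every common branch of the moves lies in $A$. The \emph{position} of a partial run is the intersection of $q$ with the moves made so far.

The next lemma is the usual Banach--Mazur argument; see \cite{Sch} for long games of this kind.

\begin{Lem}\label{game}
If II has a winning strategy in $\mathcal G(q,A)$, then $A$ is comeager in $q$.
\end{Lem}

\begin{proof}
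We construct sets $\mathcal A_i$, for $i<\kappa$, of runs with $i$ rounds that follow the strategy. The initial parts of a run in $\mathcal A_i$ will lie in the earlier sets. The positions of the runs in $\mathcal A_i$ will have pairwise disjoint sets of branches and will be predense below $q$.

Begin with the empty run. To obtain $\mathcal A_{i+1}$, take for each run in $\mathcal A_i$ a maximal family of continuations by one round whose positions are pairwise incompatible. Predensity is preserved, since I may play any condition below the current position.

For limit $i$, take all runs whose proper initial parts lie in the earlier sets. By closure, any $q'\le q$ has an extension that lies below a position from $\mathcal A_j$ for every $j<i$. By disjointness these runs cohere, so this extension lies below a position from $\mathcal A_i$.

For each $i$, the branches of $q$ that belong to no position from $\mathcal A_i$ form a $\IQ$-null set. A branch outside all these null sets determines a full run following the strategy, and so lies in $A$.
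\end{proof}

\subsection{Miller, Laver and Cohen}

The map in the next proof is the known way of extracting a Cohen real from a club-splitting tree \cite{BBFM,KKLW}. The conclusion parallels Laguzzi's results in \cite{Lag}.

\begin{Lem}\label{MC}
Each of $\DD(\IM)$ and $\DD(\IL)$ implies $\DD(\IC)$.
\end{Lem}

\begin{proof}
Partition $\kappa$ into stationary sets $S_v$, indexed by the nonempty $v\in\dlk$. For an increasing sequence $y$, let $\pi(y)$ be the concatenation of the strings $v$ that index the pieces containing the successive values of $y$. This defines a continuous map $\pi:\kuk\to\dk$.

Let $A\subseteq\dk$ be $\DD$ and assume $\DD(\IM)$. After passing to the complement if necessary, Fact \ref{f1} gives $T\in\IM$ with $\pi[T]\subseteq A$. We describe a strategy for II, who keeps a club-splitting node $t\in T$ such that the position is $\pi(t)$. If I plays $\pi(t)\cc v$, she picks $\gamma\in\Succ_T(t)\cap S_{v\cc0}$ and a club-splitting node $t'\supseteq t\cc\gamma$ of $T$, and answers $\pi(t')$. At limit rounds, the union of her nodes is again club-splitting. Her nodes converge to a branch of $T$, so she wins. Now apply Lemma \ref{game} and Remark \ref{homog}.

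Under $\DD(\IL)$ we obtain $T\in\IL$ and $\IL$-null sets $X_i$ covering $[T]\setminus\pi^{-1}[A]$. The strategy is the same, except that in round $i$ II also shrinks her current tree above $t\cc\gamma$ so that it avoids $X_i$, and takes its stem as $t'$.
\end{proof}

\subsection{Mathias and Laver}

\begin{Lem}\label{RL}
$\DD(\IR)\Rightarrow\DD(\IL)$.
\end{Lem}

\begin{proof}
For an increasing sequence $x$, define a subsequence $y=\pi(x)$ as follows. Let $y(\epsilon)$ be the least value of $x$ that exceeds $\code{y\till\epsilon}$ and all earlier values of $y$, and stop if there is none. Then $\pi$ is monotone, commutes with increasing unions, and defines a continuous map $\kuk\to\kuk$.

For $(s,C)\in\IR$, let $T(s,C)$ be the Laver tree with stem $\pi(s)$ in which a node $u\supseteq\pi(s)$ has the successor set $\{\gamma\in C\mid\gamma\ge\tp(u),\ \gamma>\code u\}$. The map $(s,C)\mapsto T(s,C)$ preserves the order and commutes with intersections of decreasing sequences of length less than $\kappa$. Moreover,
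\begin{equation}\label{lift}
\pi(s)\cc v\in T(s,C)\quad\text{implies}\quad\pi(s\cc v)=\pi(s)\cc v .
\end{equation}

Let $A$ be $\DD$. We may assume that $\pi^{-1}[A]$ is comeager in some $(s_0,C_0)\in\IR$, as witnessed by $\IR$-null sets $X_i$. In $\mathcal G(T(s_0,C_0),A)$, II builds a decreasing sequence of conditions $(s,C)$ such that the position is always $T(s,C)$.

Suppose I plays $T'$ in round $i$, with stem $\pi(s)\cc v$. Strengthening $T'$, we may assume $v\ne\varnothing$. Let $s':=s\cc v$. Let $C'$ be the set of $\gamma\in C\setminus\tp(s')$ that belong to $\Succ_{T'}(u)$ whenever $\stem(T')\subseteq u\in T'$ and $\code u<\gamma$. This is a club, being a diagonal intersection. By \eqref{lift}, $T(s',C')\le T'$. Now II chooses $(s'',C'')\le(s',C')$ avoiding $X_i$, and answers $T(s'',C'')$.

The union $x$ of her Mathias stems avoids every $X_i$, and $\pi(x)$ is the only common branch of the moves. So II wins.
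\end{proof}

The converse is harder. At a limit round, player I may ask for consecutive points of the current club, which leaves II no room to encode anything between them. She will therefore first run through the club, and only afterwards announce which of its points count.

\begin{Lem}\label{LR}
If $\kappa$ is inaccessible, then $\DD(\IL)\Rightarrow\DD(\IR)$.
\end{Lem}

\begin{proof}
For each $\epsilon<\kappa$, partition the stationary set $\{\gamma<\kappa\mid\cf(\gamma)>\omega+\epsilon\}$ into stationary sets $S_{\epsilon,a}$, indexed by the bounded sets $a\subseteq\kappa$. Let $y$ be an increasing sequence. Call $\epsilon$ a \emph{signal} of $y$ if $y(\epsilon)\in S_{\epsilon,a}$ for some $a$. This signal \emph{emits} those elements of $a$ that lie in the closure of $\ran(y\till\epsilon)$ and exceed $y(\epsilon')$ for all earlier signals $\epsilon'$. Let $\pi(y)$ be the increasing enumeration of all emitted ordinals.

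Then $\pi$ is monotone and commutes with increasing unions. Giving it a fixed default value on those $y\in\kuk$ that emit fewer than $\kappa$ ordinals, we obtain a Borel map $\kuk\to\kuk$.

Let $T\in\IL$ have stem $t$. Say that a club $C$ \emph{fits} $T$ if for every $\gamma\in C$:
\begin{enumerate}
\item[(i)] $\gamma$ is a limit ordinal, $\gamma\ge\tp(t)$, and $u\cc\gamma\in T$ whenever $t\subseteq u\in T$ and $\tp(u)<\gamma$;
\item[(ii)] if $\gamma>\tp(t)$ and $\cf(\gamma)>\omega+|t|$, then $\gamma$ is an accumulation point of $C$.
\end{enumerate}
Every club has a subclub that fits $T$. Indeed, by inaccessibility fewer than $\kappa$ nodes have any given top, so (i) holds on a club, and passing to its accumulation points secures (ii).

Fitting also passes to limits. Let $\langle T_i,C_i\mid i<\lambda\rangle$ be decreasing, where $\lambda<\kappa$ is a limit ordinal, the stems increase strictly, and $C_i$ fits $T_i$. Then $\bigcap_iC_i$ fits $\bigcap_iT_i$. Clause (i) is immediate. If $\gamma$ is as in (ii), then every $C_i\cap\gamma$ is a club in $\gamma$, and $\cf(\gamma)>\omega+\lambda$. So their intersection is unbounded in $\gamma$.

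Let $A$ be $\DD$. We may assume that $\pi^{-1}[A]$ is comeager in some $T_0\in\IL$, as witnessed by $\IL$-null sets $X_i$. In the game for $\IR$, II keeps a tree $T\le T_0$ with stem $t$ such that the position is $(\pi(t),C)$, for a club $C$ that fits $T$. We start the game at such a position for $T_0$. By the previous paragraph, this arrangement survives limit rounds.

Suppose I plays $(s',C')$ in round $i$. We may assume that $a:=\ran(s')\setminus\ran(\pi(t))$ is nonempty. Note that $a\subseteq C$. Choose $\rho\in C$ above $a$. Let $u$ be $t$ followed by the increasing enumeration of the non-accumulation points of $C$ in $(\tp(t),\rho]$. By (i), $u\in T$. By (ii), $u$ has no new signals. The closure of $\ran(u)$ contains $C\cap[\tp(t),\rho]$; here $\tp(t)$, if it is in $C$, is a limit of values of $t$. So for $\gamma\in\Succ_T(u)\cap S_{|u|,a}$ we have $\pi(u\cc\gamma)=s'$.

Now II chooses $T''\le T\thru(u\cc\gamma)$ that avoids $X_i$ and whose values after $\gamma$ all lie in $C'$. Let $t''$ be its stem. Everything emitted after the signal $|u|$ lies in $C'$, since $C'$ is closed. She picks $C''\subseteq C'$ fitting $T''$, and answers $(\pi(t''),C'')\le(s',C')$.

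The union $y$ of her Laver stems avoids every $X_i$, and $\pi(y)$ is the only common branch of the moves. So II wins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
By Lemmas \ref{MC}--\ref{LR}, Theorem \ref{old} and Fact \ref{f2}, it only remains to check $\DD(\IV)\Rightarrow\DD(\IS)$ for arbitrary $\kappa$. Let $A$ be comeager in $T_\varnothing\in\IV$, as witnessed by $\IV$-null sets $X_i$. For $t\in\dlk$ and $n<2$, choose a Silver tree $T_{t\cc n}\le T_t\thru(\stem(T_t)\cc n)$ avoiding $X_{|t|}$, and take intersections at limits. The stems of these trees generate a Sacks tree whose branches lie in $A$.
\end{proof}

\subsection{Consequences for $L[r]$}

The classical counterpart of the next theorem is due to Brendle and L\"owe \cite{BL}. The way we diagonalize against antichains goes back to Truss \cite{Tru}.

\begin{Thm}\label{dom}
If $\DD(\IL)$ holds, then for every real $r$ some real dominates all reals of $L[r]$.
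\end{Thm}

\begin{proof}
Suppose this fails for $r$. For $y\in\kuk$, let $f_y$ be the $<_{L[r]}$-least real not dominated by $y$. The map $y\mapsto f_y$ is $\Sigma_1$-definable over $H_{\kappa^+}$ from $r$ and $\kappa$. Partition $\kappa$ into stationary sets $S_0,S_1$. Then
$$A:=\{y\in\kuk\mid\text{for unboundedly many }\epsilon,\ y(\epsilon)<f_y(\epsilon)\text{ and }y(\epsilon)\in S_1\}$$
is $\DD$. Given $T\in\IL$, an $\IL$-meager set $X$ and $k<2$, we shall find $y\in[T]\setminus X$ such that $y\in A$ iff $k=1$. This shows that $A$ is not $\IL$-measurable.

Choose maximal antichains $\mathcal A_i$, for $i<\kappa$, such that a real which is a branch of a member of each $\mathcal A_i$ lies outside $X$. List all their members as $R_j$, for $j<\kappa$. Form $T^*\le T$, with the same stem, by intersecting the successor set of each node $t\supseteq\stem(T)$ with all $\Succ_{R_j}(t)$ such that $j<|t|$ and $\stem(R_j)\subseteq t\in R_j$. Consequently, if $t\in T^*\cap R_j$ extends both stems and $|t|>j$, then $T^*\thru t\le R_j$.

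For each $t\in T^*$ extending the stem, fix a branch $y_t\supseteq t$ of $T^*$ whose later values lie in $S_k$. Some real dominates all the $y_t$. By assumption, there is therefore $f\in L[r]$ that is dominated by no $y_t$. Let $F$ dominate $f$ and its at most $\kappa$ many $<_{L[r]}$-predecessors.

We build $y\in[T^*]$ in $\kappa$ steps, taking unions at limits. Suppose that $t$ has been reached before step $i$. First follow $y_t$ beyond a new place $\epsilon$ with $y_t(\epsilon)<f(\epsilon)$, arriving at a node $t'$. The subtree of $T^*\thru t'$ whose values at all places $\epsilon\ge|t'|$ exceed $F(\epsilon)$ is a Laver tree, so it is compatible with some $R_j\in\mathcal A_i$. Move to a node common to both trees that extends both stems and is longer than $j$. This ensures $y\in[R_j]$.

Thus $y\notin X$. Since $y$ does not dominate $f$, we have $f_y\le_{L[r]}f$, and so $F$ dominates $f_y$. Hence almost all $\epsilon$ with $y(\epsilon)<f_y(\epsilon)$ come from the first halves of the steps, where the values lie in $S_k$. There are unboundedly many such $\epsilon$, so $y\in A$ iff $k=1$.
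\end{proof}

\begin{Cor}
If $\DD(\IM)$ holds, then over every $L[r]$ there is a Cohen $\kappa$-real, and hence an unbounded real.
\end{Cor}

\begin{proof}
Combine Lemma \ref{MC} with Fact \ref{f1}.
\end{proof}

\section{Separations}\label{s4}

To prove Theorem \ref{mainB} we add a set $B$ of ``marked'' generic reals, which will not be $\IP$-measurable, and we make both $B$ and its complement $\SG$. We then show that every $\DD$ set is locally constant on those generic reals that compute no new element of $B$. Finally we show that there are enough such reals to witness $\IP'$-measurability.

The coding, which destroys the stationarity of selected guessing sets, belongs to the line of \cite{MS,Lue,AHL}. The device of making two $\SG$ sets meet whenever a forcing from a shrinking class can do so is used by Hoffelner to force separation principles \cite{Hof1,Hof2}.

\subsection{Standard iterations}\label{s41}

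All our iterands consist of ground model objects. We take as conditions the functions $p$ with $|\dom(p)|<\kappa$ and values in the ground model $V$ such that $p\till\xi$ forces $p(\xi)$ to be in the $\xi$-th iterand, for all $\xi\in\dom(p)$. They are ordered as usual. We write $P_\xi$ for the iteration of the stages before $\xi$, $W_\xi=V[G_\xi]$ for the corresponding extension, and $W=V[G]$ for the final model.

Stage $0$ is always $\klk$, ordered by end-extension, and $g$ is its generic real. For a real $x$ and $k<2$, let
$$E_{x,k}:=\{\delta<\kappa\mid g(\delta)=\code{(x\till\delta,k)}\}.$$

\begin{Def}
An iteration is \emph{standard} if each stage $\xi>0$ is of one of the following kinds. The kind, and the ordinal $\nu$ in (2), are fixed in $V$.
\begin{enumerate}
\item A \emph{Cohen stage} is $\dlk$ or $\klk$, ordered by end-extension.
\item A \emph{Laver stage} is given by a sequence $\langle C_j\mid j<\nu\rangle\in W_\xi$, with $\nu\ge1$, of functions from $\kulk$ to the clubs. Its conditions are the pairs $(s,X)\in\kulk\times[\nu]^{<\kappa}$. We put $(s',X')\le(s,X)$ if $s\subseteq s'$, $X\subseteq X'$, and $s'(\epsilon)\in C_j(s'\till\epsilon)$ for all $j\in X$ and $|s|\le\epsilon<|s'|$. It is a \emph{Mathias stage} if all $C_j$ are forced to be constant.
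\item A \emph{club stage} is given by a real $x\in W_\xi$ and some $k<2$. Its conditions are the $s\in\dlk$ of successor length for which $s^{-1}\{1\}$ is closed and disjoint from $E_{x,k}$, ordered by end-extension.
\end{enumerate}
In each case the sequence $s$ is called the \emph{stem}, and $c_\xi$ is the union of the stems in the generic filter.
\end{Def}

A Laver stage is \emph{full} if it lists all eligible functions in $W_\xi$, and a Mathias stage is \emph{full} if it lists all constant ones. Sending $(s,X)$ to the tree of possible stems of its extensions shows that full stages are equivalent to $\IL$ and $\IR$ as computed in $W_\xi$.

Call a condition \emph{level} if its stem at $0$ has successor length and its stems at club stages have this same length.

\begin{Lem}\label{closed}
A standard iteration has the $\kappa^+$-c.c., and its level conditions form a ${<}\kappa$-closed dense set.
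\end{Lem}

\begin{proof}
Two conditions whose stems agree on their common domain are compatible: unite the sets $X$. The $\Delta$-system lemma now gives the chain condition. A condition is made level by lengthening its stem at $0$ and padding its stems at club stages with zeros.

Given a decreasing sequence of fewer than $\kappa$ level conditions, take unions coordinatewise. If the resulting stem at $0$ has limit length $\delta$, append $0$ to it, and append $1$ to the stem at each club stage. Since $0$ is not a code, $\delta$ is forced to lie in no $E_{x,k}$. Induction on the coordinates shows that the result is a level condition below the sequence.
\end{proof}

We call this lower bound \emph{canonical}. Its restriction to any $\xi>0$ depends only on the restrictions of the given conditions. By the lemma, no ${<}\kappa$-sequences are added. Hence the usual factor lemma applies: the quotient $P_\beta/G_\alpha$ is the iteration of the stages in $[\alpha,\beta)$ as formed in $W_\alpha$, and conversely such an iteration over $W_\alpha$ can be appended to $P_\alpha$.

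A decreasing sequence of level conditions \emph{converges to $\delta$} if, at each coordinate occurring in it, the lengths of the stems are below $\delta$ and cofinal in $\delta$. Its canonical bound then has stems of length exactly $\delta$ at all Cohen and Laver stages $\xi>0$ of its domain.

Suppose we are given a condition, a name $\dot x$ for a function $\kappa\to H_\kappa$, and a name $\dot D$ for a club. By interleaving, we can build below this condition an $\omega$-sequence that converges to some $\delta$, and whose members together decide $\dot x\till\delta$ and force $\dot D$ to be unbounded in $\delta$. We refer to this as \emph{closing off}.

\subsection{Three lemmas on standard iterations}

\begin{Lem}\label{coding}
In $W$, the set $E_{x,k}$ is nonstationary iff $(x,k)$ is the pair of some club stage.
\end{Lem}

\begin{proof}
A club stage $\xi$ adds the club $c_\xi^{-1}\{1\}$. It is unbounded because a condition can always be extended by a $0$ in $g$ and a $1$ at the same place in $c_\xi$.

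Conversely, let $p$ force that $\dot D$ is a club and that $(\dot x,k)$ differs from the pair $(x_\xi,k_\xi)$ of every club stage $\xi$. Close off below $p$ at some $\delta$, deciding $\dot x\till\delta=t$. While doing so, arrange the following for each club stage $\xi$ occurring in the sequence: some member decides $k_\xi$ and an initial segment of $x_\xi$, shorter than $\delta$, which together distinguish $(x_\xi,k_\xi)$ from $(t,k)$. The restriction of that member to $\xi$ makes the same decisions. So the canonical bound remains a condition if we change its value of $g(\delta)$ to $\code{(t,k)}$. It then forces $\delta\in\dot D\cap E_{\dot x,k}$.
\end{proof}

\begin{Lem}\label{guess}
Let $0<\gamma_0<\gamma_1$ be Cohen stages, and let $F_n\in W_{\gamma_n}$ map $H_\kappa$ to conditions of stage $\gamma_n$. For every $x:\kappa\to H_\kappa$ in $W$, there are stationarily many $\delta$ such that
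$$(c_{\gamma_n}\till\delta)\cc F_n(x\till\delta)\subseteq c_{\gamma_n}\qquad\text{for }n=0,1.$$
The same holds for a single stage.
\end{Lem}

\begin{proof}
Close off below a condition with $\gamma_0,\gamma_1$ in its domain, and take the canonical bound. Strengthen its part below $\gamma_0$ to decide $F_0(x\till\delta)$, and append that string to the stem at $\gamma_0$. Then do the same at $\gamma_1$.
\end{proof}

In particular, if some Cohen stage $\gamma>0$ is $\klk$, then $c_\gamma$ codes a $\Diamond_\kappa$-sequence in $W$: take $F(t)=\langle\code t\rangle$.

The third lemma is the only place where the failure of inaccessibility is used. Its proof is a version of Silver's argument with a binary tree of conditions.

\begin{Lem}\label{slow}
Suppose $\kappa$ is not inaccessible. Let $\zeta$ be a Mathias stage and $z\in W\setminus W_\zeta$ a real. Call $\delta$ \emph{slow} if $c_\zeta(\delta+1)<\code{z\till\delta}$.
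\begin{enumerate}
\item There are unboundedly many slow $\delta$.
\item Let $0<\gamma<\zeta$ be a Cohen stage on $\klk$, and let $Z\in W_\gamma$. If $z\till\delta\in Z$ for almost all slow $\delta$, then there are unboundedly many $\delta$ with $z\till\delta\in Z$ and $c_\gamma(\delta)=\code{z\till\delta}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu<\kappa$ be least with $2^\mu=\kappa$. Then $2^{<\mu}<\kappa$, since $\kappa$ is regular. Let $p$ be a level condition forcing the hypotheses, with $\zeta$ (and $\gamma$) in its domain. For (2), let it also fix a bound for the exceptional $\delta$.

We choose level conditions $p_\sigma\le p$ for $\sigma\in2^{<\mu}$, decreasing along branches, and increasing ordinals $\delta_\ell$ for $\ell<\mu$. The first ordinal $\delta_0$ is as large as we wish. We require, for $\sigma\in2^\ell$:
\begin{enumerate}
\item[(a)] $p_\sigma\till\zeta$ depends only on $\ell$;
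\item[(b)] $\delta_\ell$ exceeds the lengths of the stems of $p_\sigma$ and the values of its stem at $\zeta$;
\item[(c)] $p_{\sigma\cc0}$ and $p_{\sigma\cc1}$ decide incomparable initial segments of $\dot z$, with lengths between $\delta_\ell$ and $\delta_{\ell+1}$, and their stems on $\dom(p_\sigma)$ are longer than $\delta_\ell$.
\end{enumerate}
At limit levels take canonical bounds. For the successor step, note that $\dot z$ is forced to lie outside $W_\zeta$. So every condition below $p$ has two extensions with the same restriction to $\zeta$ that decide incomparable initial segments of $\dot z$. Treat the fewer than $\kappa$ nodes of the level one after another, using closure to keep strengthening the common part below $\zeta$. Afterwards make all the conditions level.

Let $\delta:=\sup_\ell\delta_\ell$. For $w\in2^\mu$, the conditions along $w$ converge to $\delta$; let $p_w$ be their canonical bound. The $p_w$ have a common restriction $r$ to $\zeta$, and they decide pairwise distinct values $t_w$ for $\dot z\till\delta$. Let $X$ be the union of the second components of all $p_\sigma(\zeta)$, so that $|X|<\kappa$. Choose $r'\le r$ in $P_\zeta$ and ordinals $\delta<\rho_0<\rho_1$ such that $r'$ forces $\rho_0$ and $\rho_1$ into the club $C_j$ for all $j\in X$. There are $\kappa$ many $t_w$, so we can fix $w$ with $\code{t_w}>\rho_1$.

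Replace $p_w\till\zeta$ by $r'$, and append $\rho_0,\rho_1$ to the stem at $\zeta$. This extension of $p$ forces that $\delta$ is slow, which proves (1).

In the situation of (2), the same extension forces $t_w\in\dot Z$. As $\dot Z$ is a $P_\gamma$-name, $r'\till\gamma$ already forces this. Now return to $p_w$, replace only $p_w\till\gamma$ by $r'\till\gamma$, and append $\code{t_w}$ to the stem at $\gamma$. The resulting condition forces $\dot z\till\delta\in\dot Z$ and $c_\gamma(\delta)=\code{\dot z\till\delta}$.
\end{proof}

\subsection{The construction}\label{s43}

Assume $2^\kappa=\kappa^+$, and fix $(\IP,\IP')$ as in Theorem \ref{mainB}. Let $\IQ:=\IL$ if $\IP=\IR$, and $\IQ:=\IC$ otherwise. Certain stages $\zeta$, specified in $V$, will be \emph{marked}. Each of them produces a real $b_\zeta$, called a \emph{mark}, as follows.
\begin{itemize}
\item For $\IP=\IV$, a marked stage is a Cohen stage on $\dlk$ together with a Silver tree $T_\zeta\in W_\zeta$. The mark is the branch of $T_\zeta$ that follows $c_\zeta$ at the splitting nodes.
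\item For $\IP=\IC$, the definition is the same, with $T_\zeta=\dlk$.
\item For $\IP=\IL$ it is a Laver stage, and for $\IP=\IR$ a Mathias stage. In both cases $b_\zeta:=c_\zeta$.
\end{itemize}
Let $B$ be the set of marks. Since $b_\zeta\in W_{\zeta+1}\setminus W_\zeta$, a real of $W_\xi$ lies in $B$ iff it is the mark of a stage before $\xi$. A standard iteration with marked stages is \emph{correct} if the pair $(x,k)$ of each club stage is forced to satisfy $k=1\leftrightarrow x\in B$.

Let $D$ be a $P_\xi$-name for a club. An extension of $P_\xi$ is \emph{$D$-admissible} if it is a correct iteration of length less than $\kappa^{++}$, all its ordinals $\nu$ are at most $\kappa^+$, and, in the cases $\IP\in\{\IL,\IR\}$, every mark added at or after stage $\xi$ is forced to have almost all its values in $D$.

We build a correct iteration of length $\kappa^{++}$ in $\kappa^{++}$ rounds. Round $i$ begins at a stage $\alpha_i$, where $\alpha_0=1$ and suprema are taken at limits. It consists of the following steps.
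\begin{enumerate}
\item An unmarked stage for $\IQ$, that is, $\dlk$ or a full Laver stage.
\item An unmarked Cohen stage on $\klk$.
\item An unmarked full Mathias stage. Let $m_i$ be its generic real, and let $D_i$ be the closure of $\ran(m_i)$.
\item A marked stage, followed by an unmarked stage of the same kind. For $\IP\in\{\IL,\IR\}$ both stages are full. For $\IP=\IV$ both use a Silver tree supplied by the bookkeeping.
\item A club stage for a real supplied by the bookkeeping, with the correct $k$.
\item The bookkeeping supplies a condition $p$ and names $\dot U_0,\dot U_1$ for trees, all from the iteration built so far. Suppose this iteration has a $D_i$-admissible extension in which some $p'\le p$ forces $\pr(\dot U_0)\cap\pr(\dot U_1)\ne\varnothing$. Then we continue with one such extension. Otherwise we do nothing.
\end{enumerate}
Each proper initial part has size at most $\kappa^+$. So $2^\kappa=\kappa^+$ holds in the intermediate models, and the full stages can use $\nu=\kappa^+$. By the chain condition, each element of $H_{\kappa^+}^W$ appears in an intermediate model, and there are $\kappa^{++}$ relevant names. Hence the bookkeeping can treat every task cofinally often.

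The club $D_i$ is almost contained in every club that appears before step 3 of round $i$. Applying this to the earlier $D_j$, and to clubs of closure points of functions, gives the following.
\begin{itemize}
\item[$(\dagger)$] The function $\delta\mapsto m_i(\delta+1)$ is almost everywhere strictly above each real that appears before $m_i$. If $\IP\in\{\IL,\IR\}$, then every mark $b$ added after $m_i$ has almost all its values in $D_i$, and so $\delta\mapsto b(\delta+1)$ has the same property.
\end{itemize}

\begin{Lem}\label{irregular}
In $W$, $\Diamond_\kappa$ holds, and $B$ is a $\DD$ set that is not $\IP$-measurable.
\end{Lem}

\begin{proof}
Lemma \ref{guess} gives $\Diamond_\kappa$. By Lemma \ref{coding}, $x\in B$ iff $E_{x,1}$ is nonstationary, and $x\notin B$ iff $E_{x,0}$ is nonstationary. So $B$ is $\DD$.

If $\IP=\IV$, step 4 gives every Silver tree a branch in $B$ and a branch outside $B$. Fact \ref{f2} then shows that $B$ is not measurable.

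In the other cases, let $T\in\IP$ and let $X$ be $\IP$-meager. Choose $\kappa$ many maximal antichains such that the reals generic for all of them avoid $X$. These antichains and $T$ lie in some $W_\xi$. By density, some later marked stage and some later unmarked stage from step 4 have their generic reals in $[T]$. Both reals avoid $X$, and only the first lies in $B$. So neither $B$ nor its complement is comeager in $T$.
\end{proof}

\subsection{$\DD$ sets in the extension}

Call $M$ \emph{suitable} if $M=M_0[G]$, where $M_0\in V$ is an elementary submodel of a large $H_\theta^V$ that has size $\kappa$, is closed under ${<}\kappa$-sequences, and contains the iteration. Then $M\prec H_\theta^W$, and $M\cap V=M_0$ by the chain condition. A real $z\in W$ is \emph{clean} for $M$ if it is $\IQ$-generic over $M$ and $M[z]\cap B\subseteq M$.

\begin{Lem}\label{constant}
In $W$, let $A$ be a $\DD$ subset of the space of $\IQ$. There are $T\in\IQ$ and a suitable $M$ such that the branches of $T$ that are clean for $M$ lie either all inside $A$ or all outside $A$.
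\end{Lem}

\begin{proof}
Let $U_0,U_1$ be trees projecting to $A$ and to its complement, and let $p\in G$ force that the two projections are complementary. The triple $(p,\dot U_0,\dot U_1)$ was treated in step 6 of some round $i$, when the iteration built so far was $P_\xi$. A common element of the projections would persist to the final model. Therefore:
\begin{itemize}
\item[$(*)$] In no $D_i$-admissible extension of $P_\xi$ does a condition below $p$ force the two projections to meet.
\end{itemize}

The structures $H_{\kappa^+}^{W_{\alpha_j}}$, for $j<\kappa^{++}$, have size $\kappa^+$. They form a chain that is continuous at cofinality $\kappa^+$, with union $H_{\kappa^+}^W$. So we can choose $\alpha=\alpha_j$ with $j>i$ such that
\begin{equation}\label{elem}
H_{\kappa^+}^{W_\alpha}\prec H_{\kappa^+}^W .
\end{equation}
Stage $\alpha$ is an unmarked stage for $\IQ$, and $p\in G_\alpha$. By the chain condition there are $k<2$, $\beta<\kappa^{++}$ and $q\in P_\beta/G_\alpha$, with $\alpha\in\dom(q)$, such that $q$ forces $c_\alpha\in\pr(U_k)$ over $W_\alpha$. Let $T$ be the tree of $q(\alpha)$. Let $M=M_0[G]$ be suitable, with $\alpha,\beta,q$ and the names for $U_k$ and $D_i$ in $M_0$.

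We claim that every clean $z\in[T]$ lies in $\pr(U_k)$. Suppose not. Choose $\eta\in[\beta,\kappa^{++})$ such that $W_\eta$ contains $z$ and a witness to $z\in\pr(U_{1-k})$.

Let $N_0$ be the transitive collapse of $M_0[G_\alpha]$. The collapse fixes all elements of $H_{\kappa^+}$ in its domain. By \eqref{elem}, maximal antichains of $\IQ^{W_\alpha}$ remain maximal in $W$. So $z$ induces a filter for the collapsed stage $\alpha$ that is generic over $N_0$ and contains the image of $q(\alpha)$. Let $N:=N_0[z]\in W_\eta$. This model contains $H_\kappa$ and all ${<}\kappa$-sequences of its ordinals.

\medskip\noindent\textbf{Claim.} \emph{The elements of $B\cap N$ are exactly the reals that $N$ regards as marks of stages before its version of $\alpha$.}

\begin{proof}[Proof of Claim]
The latter reals are the marks $b_\zeta$ with $\zeta\in M_0\cap\alpha$, and they lie in $B\cap N$. Conversely, let $b\in B\cap N$. Then $b=\dot u^z$ for a $\IQ$-name $\dot u\in M\cap H_{\kappa^+}^{W_\alpha}$. Since $z$ is clean, $b\in M$. So some condition of $\IQ^W$ forces $\dot u=\check b$.

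By the chain condition, at most $\kappa$ reals are forced to equal $\dot u$ by some condition. The set of these reals is definable from $\dot u$ in $H_{\kappa^+}^W$, so by \eqref{elem} it belongs to $W_\alpha$. Hence $b\in W_\alpha$, and $b=b_\zeta$ for some $\zeta<\alpha$. Finally $\zeta\in M_0$, because $b\in M$.
\renewcommand{\qedsymbol}{$\Box$ (Claim)}
\end{proof}

Let $\bar P\in N$ be $N$'s version of the iteration of the stages strictly between $\alpha$ and $\beta$. We append $\bar P$ to $P_\eta$, keeping its marked stages, and check by induction on its length that this gives a correct standard iteration.

First, each initial part of $\bar P$ is the same poset whether it is formed in $N$ or, from the same names, in $W_\eta$. Indeed, both models contain the same candidates for conditions. The forcing relation for membership in an iterand, and for its order, is absolute between them.

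Next, let $H$ be generic over $W_\eta$ for an initial part of $\bar P$. Then $H$ is generic over $N$, and by the induction hypothesis and Lemma \ref{closed} it adds no ${<}\kappa$-sequences. The data of the next stage consist of clubs, a Silver tree, or a pair $(x,k)$. They define the same stage in $W_\eta[H]$ as in $N[H]$, since $g$ is the same in both models.

It remains to check that $k$ is correct at club stages. A real $x\in N[H]$ that lies in $W_\eta$ lies in $N$, because some condition in $H$ decides all of $x$. By the Claim, $x$ is therefore a mark of the extended iteration iff $N[H]$ regards it as a mark. So the value of $k$ chosen in $N[H]$ is correct.

If $\IP\in\{\IL,\IR\}$, then by $(\dagger)$ and elementarity the marks added by $\bar P$ have almost all their values in $D_i$. By $(\dagger)$, so do those added between $\xi$ and $\eta$.

The length of $\bar P$, the kinds and markings of its stages, and its ordinals $\nu$ are read off from the collapse of $M_0$. They are thus fixed in $V$. Some $r\in G_\eta$ below $p$ forces all the facts about $z$ and $N$ that we have used in $W_\eta$. For generic filters not containing $r$, give the appended stages default data: the tree $\dlk$, functions $C_j$ with constant value $D_i$, and the zero real with $k=0$.

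We have obtained a $D_i$-admissible extension of $P_\xi$. By elementarity, the image of $q\till(\alpha,\beta)$ forces $z\in\pr(U_k)$ over $N$, and hence over $W_\eta$. Since $z\in\pr(U_{1-k})$ holds in $W_\eta$, a condition below $r$ forces the two projections to meet. This contradicts $(*)$.
\end{proof}

\subsection{Clean reals}

Fix a suitable $M$, and work in $W$. We shall twice use the following observation. Let $z$ be Cohen generic over $W_\gamma$, and let $\dot u\in M\cap W_\gamma$ be a $\IC$-name for a real. If $\dot u^z\in W_\gamma$, then an initial segment of $z$ decides all of $\dot u$, and so $\dot u^z\in M$.

\begin{Lem}\label{clean1}
If $\IP\in\{\IV,\IC\}$, then every $s\in\dlk$ is the stem of a tree in $\IP'$ all of whose branches are clean for $M$.
\end{Lem}

\begin{proof}
Let $\gamma$ be the stage from step 2 of a round so late that $M\cap H_{\kappa^+}\subseteq W_\gamma$. Call a pair $(v_0,v_1)$ of binary strings \emph{legal} if $\IP'=\IS$, or if $\IP'=\IV$ and $v_0=v_1$. Using a bijection in $V$, read each $c_\gamma(\delta)$ as a legal pair $(v^\delta_0,v^\delta_1)$. Define $e:\dlk\to\dlk$ by
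$$e(\varnothing):=s,\qquad e(t\cc n):=e(t)\cc n\cc v^{|t|}_n,$$
with unions at limits. The range of $e$ generates a tree in $\IP'$ with stem $s$.

Let $z$ be a branch of this tree in $W$, and let $s_\delta$ be the $\delta$-th splitting node along $z$. For limit $\delta$, the node $s_\delta$ is determined by $\langle s_\epsilon\mid\epsilon<\delta\rangle$. So by Lemma \ref{guess}, any rule in $W_\gamma$ that assigns a legal pair to $s_\delta$ is followed by $c_\gamma$ at stationarily many $\delta$. For an open dense $O\in W_\gamma$, use a rule that chooses $(v,v)$ with $s_\delta\cc n\cc v\in O$ for both $n$. This shows that $z$ is Cohen generic over $W_\gamma$, and hence over $M$.

Suppose that $\dot u^z=b_\zeta$, with $\dot u\in M$. If $\zeta<\gamma$, the observation above gives $b_\zeta\in M$. We show that $\zeta>\gamma$ is impossible. In that case $b_\zeta\notin W_\gamma$, so for large $\delta$ the node $s_\delta$ forces $\dot u\in\dk\setminus W_\gamma$. Let $a_\delta$ be the $\delta$-th splitting node of $T_\zeta$ along $b_\zeta$. We apply Lemma \ref{guess} to the stages $\gamma<\zeta$ and the function $\epsilon\mapsto(s_\epsilon,a_\epsilon)$, with the following two rules.

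The first rule lies in $W_\gamma$. Given $(s_\delta,a_\delta)$, it chooses a legal pair $(v_0,v_1)$, an ordinal $\rho\ge|a_\delta|+2$, and $w_0,w_1\in2^\rho$ such that
$$s_\delta\cc n\cc v_n\Vdash w_n\subseteq\dot u\qquad(n=0,1).$$
If $\IP'=\IS$, it also makes $w_0$ and $w_1$ differ in at least two places. This can be done because $\dot u$ is forced to be new. We take a place left undecided by one of the two conditions, decide it on the other, decide it in the opposite way on the first, and then repeat this once.

The second rule lies in $W_\zeta$. It continues $c_\zeta\till\delta$ so that $b_\zeta\till\rho\notin\{w_0,w_1\}$. If $\IP=\IC$, this is possible because $a_\delta$ has at least four extensions of length $\rho$. If $\IP=\IV$, then $a_\delta$ has two extensions of length $\rho$ in $T_\zeta$ that differ in exactly one place. They cannot both belong to $\{w_0,w_1\}$.

At a large limit $\delta$ where both rules are followed, we have $\dot u^z\till\rho\in\{w_0,w_1\}$ and $b_\zeta\till\rho\notin\{w_0,w_1\}$. This is a contradiction.
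\end{proof}

\begin{Lem}\label{clean2}
If $\IP=\IL$, then every $\IC$-generic real over $M$ is clean for $M$.
\end{Lem}

\begin{proof}
Let $z$ be generic over $M$, and suppose $\dot u^z=b_\zeta$ with $\dot u\in M$. Choose $i\in M$ such that $\dot u\in W_\gamma$, where $\gamma:=\alpha_i$. Let $Y$ be the set of $y\in\dk$ that extend
$$s\cc\bigl(c_\gamma\till m_i(\code s+1)\bigr)$$
for $\kappa$ many $s\in\dlk$. This set is comeager and belongs to $M$, so $z\in Y$.

Let $O\in W_\gamma$ be open dense. For every $s$ there is $\epsilon$ with $s\cc(c_\gamma\till\epsilon)\in O$. The least such $\epsilon$ is given by a function in $W_{\gamma+1}$, so by $(\dagger)$ it is below $m_i(\code s+1)$ for almost all $s$. Hence $z$ is Cohen generic over $W_\gamma$.

Cohen forcing adds no dominating real. By $(\dagger)$, the mark $b_\zeta\in W_\gamma[z]$ was therefore added before $m_i$, and so before stage $\gamma$. By the observation above, $b_\zeta\in M$.
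\end{proof}

The set $Z$ in the next proof is modelled on the rank analysis of Baumgartner and Dordal \cite{BD}.

\begin{Lem}\label{clean3}
If $\IP=\IR$, then every $\IL$-generic real over $M$ is clean for $M$.
\end{Lem}

\begin{proof}
Recall that $\kappa$ is not inaccessible in this case. Let $z$ be generic over $M$, and suppose that $\dot u^z=b_\zeta\notin M$, with $\dot u\in M$. Let $Z\in M$ be the set of all $t\in\kulk$ such that \emph{no} Laver tree with stem $t$ forces $\dot u(|t|+1)\ge\code t$. Choose $i\in M$ with $\dot u,Z\in W_{\alpha_i}$. Let $\gamma$ and $\gamma'$ be the stages from steps 2 and 3 of round $i$.

\medskip\noindent\emph{Case 1: $\zeta<\gamma'$.} By $(\dagger)$, $\code{b_\zeta\till\delta}<m_i(\delta+1)$ for almost all $\delta$. Since $b_\zeta\notin M$, the forcing theorem and elementarity give a Laver tree that forces over $W$ that $\dot u$ is a new real with this property. But our iteration followed by a full Laver stage is again a standard iteration. Lemma \ref{slow}(1), applied to this longer iteration and the Mathias stage $\gamma'$, gives a contradiction.

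\medskip\noindent\emph{Case 2: $\zeta>\gamma'$.} We have $z\notin W_\zeta$, since $b_\zeta$ is computed from $\dot u$ and $z$. We first verify the hypothesis of Lemma \ref{slow}(2).

Inside $M$, choose for each $t\in\kulk\setminus Z$ a Laver tree $T_t$ with stem $t$ that forces $\dot u(|t|+1)\ge\code t$. For $v\in\kulk$, let $C(v)$ be the intersection of the sets $\Succ_{T_t}(v)$ over all $t\subseteq v$ with $t\notin Z$ and $v\in T_t$. This is a club. By genericity, $z(\epsilon)\in C(z\till\epsilon)$ for all $\epsilon$ from some $\epsilon_0$ on.

Suppose that $\delta\ge\epsilon_0$ and $t:=z\till\delta\notin Z$. Then $z\in[T_t]$, by induction on the levels, and so $b_\zeta(\delta+1)\ge\code t$. In other words, $z\till\delta\in Z$ for almost all slow $\delta$. By Lemma \ref{slow}(2), there are unboundedly many $\delta$ with
\begin{equation}\label{last}
z\till\delta\in Z\quad\text{and}\quad c_\gamma(\delta)=\code{z\till\delta}.
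\end{equation}

On the other hand, $b_\zeta(\delta+1)>c_\gamma(\delta)$ for almost all $\delta$, by $(\dagger)$. As $c_\gamma\in M$, there are a Laver tree $T\in M$ with $z\in[T]$ and an ordinal $\delta_0$ such that $T$ forces $\dot u(\delta+1)>c_\gamma(\delta)$ for all $\delta\ge\delta_0$. Take $\delta$ as in \eqref{last}, above both $\delta_0$ and $|\stem(T)|$, and put $t:=z\till\delta$. Then $T\thru t$ has stem $t$ and forces $\dot u(|t|+1)>\code t$. This contradicts $t\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Force with the iteration from Section \ref{s43}. By Lemma \ref{closed} it has the stated closure and chain condition. By Lemma \ref{irregular} it forces $\Diamond_\kappa+\neg\DD(\IP)$.

Let $A$ be $\DD$ in $W$, and take $T$ and $M$ from Lemma \ref{constant}. If $\IP\in\{\IV,\IC\}$, Lemma \ref{clean1} gives a tree in $\IP'$ whose branches lie all inside $A$ or all outside $A$. If $\IP\in\{\IL,\IR\}$, then $\IP'=\IQ$. By Lemmas \ref{clean2} and \ref{clean3} the clean reals are comeager, so $A$ or its complement is comeager in $T$. In every case, $\DD(\IP')$ follows by Remark \ref{homog}.
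\end{proof}

\section{Open Questions}\label{s5}

One arrow of the diagram carries a hypothesis that we have not been able to remove. It matters only when $\kappa=\omega_1$, or when $\kappa$ is weakly but not strongly inaccessible.

\begin{Question}
Suppose that $\kappa$ is not inaccessible and $\Diamond_\kappa$ fails. Does $\DD(\IC)$ imply $\DD(\IV)$?
\end{Question}

The models of Section \ref{s4} satisfy $2^\kappa=\kappa^{++}$, and the length of the iteration was used to obtain \eqref{elem}. They also contain Cohen and dominating reals over every $L[r]$, so in them the existence of such reals does not account for the differences between the properties.

\begin{Question}
Is $\DD(\IL)+\neg\DD(\IR)$ consistent with $2^\kappa=\kappa^+$? For successor $\kappa$, does $\DD(\IS)$ imply that there is a Cohen $\kappa$-real over every $L[r]$?
\end{Question}

\end{document}
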